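\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sob}{\mathsf H}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Supersymmetric Theory of Stochastic Incompressible Flows on Tori:\\ Prescribing the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible leading spectra of the stochastic evolution operator (SEO) for the class of models to which the stochastic ABC model belongs: steady incompressible flows on the flat $D$-torus with additive noise. For every $D\ge3$ and every noise intensity, we prove that the action of the SEO on its leading exact $k$-forms can be any real matrix. The matrices, and their couplings to the de Rham cohomology, can be chosen independently for all $2\le k\le D-1$, while the remaining modes decay as fast as desired. In three dimensions, every finite set of growth rates closed under complex conjugation, with any Jordan structure, is therefore the leading spectrum of a steady kinematic dynamo. The isospectrality of complementary degrees, conjectured by Ovchinnikov, Sun, En{\ss}lin and Wang, holds throughout this class if and only if $D\le3$. We also show that a cohomology class need not contain a supersymmetric eigenstate.
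\end{abstract}
\maketitle

\section{Introduction}

A stochastic differential equation (SDE) transports differential forms as well as points. Averaging this transport over the noise gives the stochastic evolution operator (SEO), the main object of the supersymmetric theory of stochastics (STS) \cite{Review,Ovch25}. The SEO commutes with the exterior derivative. This topological supersymmetry is said to be spontaneously broken when some eigenform grows exponentially, and STS takes such growth as its definition of chaos.

A basic problem of the theory is to decide which spectra an SEO can have. In three dimensions with additive noise, the SEO on closed 2-forms is the induction operator of kinematic dynamo (KD) theory. Ovchinnikov and En{\ss}lin used this to infer from numerical KD results that the leading eigenvalue can be real or complex \cite{OE}. Ovchinnikov, Sun, En{\ss}lin and Wang \cite{OSEW} then computed the spectra of the stochastic ABC model in all degrees. They observed three expected properties: \emph{(i)} no growth in the zeroth and top degrees, \emph{(ii)} one supersymmetric eigenstate for each cohomology class, and \emph{(iii)} pseudo-time-reversal symmetry. They also conjectured that degrees $k$ and $D-k$ are isospectral, and left open when and why. The recent account \cite{Ovch25} sorts spectra into three qualitative types.

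Rigorous results on this operator have mostly concerned the existence of stationary or growing modes. Arnold \cite{Arnold} proved that the number of independent stationary $k$-forms is at least the Betti number, and that each class contains exactly one if the diffusion is strong or $k=0,D$. Growing modes are produced by the $\alpha$-effect of small-scale flows \cite{Roberts,Childress,CSV1}, and Coti Zelati, Sorella and Villringer recently constructed smooth steady fast dynamos on the 3-torus \cite{CSV2}. Finite parts of a spectrum have been \emph{prescribed} for self-adjoint operators, by varying the metric or a weight. This was done by Colin de Verdi\`ere for the scalar Laplacian \cite{CdV} and by Jammes for the Hodge and Witten Laplacians \cite{Jammes}. We know of no such theorem for the SEO on forms of intermediate degree, or for the induction operator.

Here we prove one, with the metric and the noise fixed and only an incompressible flow to vary. It classifies the leading spectra of these models, including their complex eigenvalues and Jordan blocks. Together with a short counting argument, it settles the isospectrality conjecture. It also shows that property \emph{(ii)} holds in general only for generalized eigenstates.

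The proof borrows several ideas. Perturbing a large kernel whose eigenfunctions have independent products is the strategy of Refs.~\cite{CdV,Polacik}. The homogenization steps are versions of the $\alpha$-effect and of Taylor dispersion \cite{Taylor}, the latter treated with oscillating test functions \cite{Tartar}. Their iteration follows the saturation method of control theory \cite{AS}. The versions we need are all proved below.

In Sec.~\ref{sec:SEO} we recall the SEO and count its eigenstates. In Sec.~\ref{sec:Model} we introduce the models and state the main theorem, which is proved in the Appendix. Sec.~\ref{sec:Properties} derives its consequences, and Sec.~\ref{sec:Conclusion} concludes.

\section{Stochastic Evolution of Differential Forms}
\label{sec:SEO}

Let $X$ be a closed, connected, oriented manifold of dimension $D$, with Betti numbers $b_k$. Consider the Stratonovich SDE
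\begin{equation}
\dot x=F(x)+(2\Theta)^{1/2}\sum\nolimits_a e_a(x)\xi^a(t),
\end{equation}
where $\Theta>0$, the $\xi^a$ are independent white noises, and the vector fields $e_a$ span every tangent space. Noise-averaged forms obey $\partial_t\psi=-\hat H\psi$ with \cite{Review}
\begin{equation}
\hat H=\mathcal L_F-\Theta\sum\nolimits_a\mathcal L_{e_a}^2 .
\end{equation}
Cartan's formula gives $\hat H=d\bar d+\bar dd$, where $\bar d=\iota_F-\Theta\sum_a\iota_{e_a}\mathcal L_{e_a}$. Hence $\hat H$ commutes with $d$ and maps closed forms to exact ones. It is elliptic, and each half-plane $\re\lambda\le R$ contains finitely many of its eigenvalues. An eigenvalue $\lambda$ corresponds to the growth rate $-\lambda$. We write $\hat H^{(k)}$ for the restriction to $k$-forms.

We do not assume that $\hat H$ is diagonalizable. Let $m_k(\lambda)$ be the dimension of the generalized eigenspace $G^k(\lambda)$ of $\hat H^{(k)}$, and let $\mu_k(\lambda)$ be the dimension of its subspace of exact forms. The spectral projection at $\lambda$ commutes with $d$. Since $\hat H$ acts as zero on cohomology, this projection acts there as the identity if $\lambda=0$ and as zero otherwise. The complex $(G^\bullet(\lambda),d)$ therefore has the cohomology of $X$ for $\lambda=0$ and none for $\lambda\ne0$. Counting dimensions,
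\begin{equation}
m_k(\lambda)=\mu_k(\lambda)+\mu_{k+1}(\lambda)+b_k\delta_{\lambda,0},
\label{count}
\end{equation}
with $\mu_0=\mu_{D+1}=0$. Thus the spectra in all degrees are determined by the action of $\hat H$ on exact forms.

\section{Stochastic Incompressible Flows on the Torus}
\label{sec:Model}

Take $X=\mathbb T^D=(\mathbb R/2\pi\mathbb Z)^D$ and let the $e_a$ be the coordinate vector fields, so that
\begin{equation}
\hat H=\mathcal L_F-\Theta\Delta,\qquad \operatorname{div}F=0 .
\label{model}
\end{equation}
The stochastic ABC model is the case $D=3$ with
\begin{align*}
F=(&A\sin z+C\cos y,\ B\sin x+A\cos z,\\
&C\sin y+B\cos x).
\end{align*}
For $D=3$, a closed 2-form is a solenoidal magnetic field $\mathbf B$, its cohomology class is the mean field, and its evolution is the KD equation $\partial_t\mathbf B=\nabla\times(F\times\mathbf B)+\Theta\Delta\mathbf B$.

The monomials $dx^I$ with $|I|=k$ give a basis of the cohomology in degree $k$. Let $Z_R^k$ be the span of the closed generalized eigenforms of $\hat H^{(k)}$ with $\re\lambda\le R$.

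\begin{theorem}\label{main}
Let $D\ge3$, $\Theta>0$ and $R>0$. For each $2\le k\le D-1$, choose an integer $r_k\ge0$, a real $r_k\times r_k$ matrix $N_k$ with spectrum in $\re\lambda<R$, and a real $r_k\times b_k$ matrix $C_k$. Then there is a real divergence-free trigonometric polynomial $F$ for which the SEO \eqref{model} has the following properties.

(a) For each $2\le k\le D-1$, the space $Z_R^k$ has a real basis consisting of $r_k$ exact forms followed by $b_k$ forms cohomologous to the monomials $dx^I$, in which $\hat H$ has the matrix
\begin{equation}
\begin{pmatrix}N_k&C_k\\0&0\end{pmatrix}.
\label{block}
\end{equation}

(b) The multiplicities $\mu_1(\lambda)$ and $\mu_D(\lambda)$ vanish for $\re\lambda\le R$.
\end{theorem}

The zero blocks in Eq.~\eqref{block} are forced, because $\hat H$ maps closed forms to exact ones. The theorem says that every other entry is free. The matrices are attained exactly, and $R$ may be arbitrarily large compared with $\Theta$.

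\section{Spectral Properties of the SEO}
\label{sec:Properties}

We begin with the classification of leading spectra.

\begin{corollary}\label{class}
Let $D\ge3$ and $0\le R<\Theta$. Functions $m_0,\dots,m_D$ on the half-plane $\re\lambda\le R$ are the multiplicities of some SEO \eqref{model} if and only if they have the form \eqref{count}, where $\mu_2,\dots,\mu_{D-1}$ are finitely supported, take nonnegative integer values and are invariant under complex conjugation, and the other $\mu_k$ vanish.
\end{corollary}

\begin{proof}
Multiplication by the volume form intertwines $\hat H^{(0)}$ with $\hat H^{(D)}$, so $\mu_1=\mu_D$. For a function $f$ of zero mean,
\[
\re(\hat Hf,f)=\Theta\|\nabla f\|^2\ge\Theta\|f\|^2 .
\]
Hence $\mu_D$ vanishes for $\re\lambda<\Theta$. Since $\hat H$ is real, the conditions are necessary. Conversely, each admissible $\mu_k$ is the multiplicity function of a real matrix $N_k$. Apply Theorem~\ref{main} with any larger value of $R$.
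\end{proof}

For $D=3$, the growing and neutral modes of zero mean of a steady dynamo are thus constrained only by complex conjugation. Taking $r_2=0$ gives instead a steady flow that makes all zero-mean magnetic fields decay at an exponential rate above any given $R$.

We turn to complementary degrees. The coincidence seen in Ref.~\cite{OSEW} has an elementary explanation.

\begin{proposition}\label{iso}
Let $D\le3$, and let $X$ be any manifold as in Sec.~\ref{sec:SEO}. If $F$ and all the $e_a$ preserve a volume form, then $m_k=m_{D-k}$ for every $k$. In particular, this holds for the stochastic ABC model at all values of $A$, $B$, $C$ and $\Theta$.
\end{proposition}

\begin{proof}
Multiplication by the volume form gives $m_0=m_D$, which is all that is needed for $D\le2$. For $D=3$, Eq.~\eqref{count} and $b_k=b_{3-k}$ give $m_0-m_1+m_2-m_3=0$. Hence $m_1=m_2$.
\end{proof}

For $D=2,3$, volume preservation cannot be dropped. If $F$ is the gradient of a Morse function on the torus, the numbers of eigenvalues of $\hat H^{(0)}$ and $\hat H^{(D)}$ that tend to zero with $\Theta$ are the numbers of its local minima and local maxima \cite{Witten}, and these can differ. In higher dimensions volume preservation is not enough.

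\begin{corollary}
For every $D\ge4$ and $\Theta>0$ there is an SEO \eqref{model} with growing modes in degrees $1$ and $2$ and in no other degree. In particular, $\hat H^{(1)}$ and $\hat H^{(D-1)}$ are not isospectral.
\end{corollary}

\begin{proof}
Take $N_2=(-1)$ and $r_k=0$ for $k>2$, and use Eq.~\eqref{count}.
\end{proof}

This is consistent with pseudo-time reversal, which states that $m_k^{-F}=m_{D-k}^F$. By Eq.~\eqref{count}, that identity is equivalent to $\mu_k^{-F}=\mu_{D+1-k}^F$. For $D=3$ it says that $F$ and $-F$ have the same dynamo spectrum, a degeneracy familiar in KD theory \cite{FP}. For $D\ge4$, the flow just constructed amplifies an exact 2-form, while its reverse damps them all.

Finally, consider the supersymmetric states. By Eq.~\eqref{count} and its derivation, every cohomology class contains a generalized eigenform with eigenvalue zero. If $\mu_k(0)=0$, this form is unique and stationary, which is property \emph{(ii)}. Without that hypothesis the property can fail.

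\begin{corollary}
Let $2\le k\le D-1$ and $\Theta>0$, and let $\mathcal Y$ be any subspace of the real cohomology of $\mathbb T^D$ in degree $k$. There is an SEO \eqref{model} for which a real class contains a stationary form if and only if it belongs to $\mathcal Y$.
\end{corollary}

\begin{proof}
Take $r_k=b_k$, $N_k=0$, and a matrix $C_k$ with kernel $\mathcal Y$. Every closed stationary form lies in $Z^k_R$, so the claim follows from Eq.~\eqref{block}.
\end{proof}

For $D=3$ and $\mathcal Y=0$, every magnetic field with nonzero mean grows linearly in time, although no mode grows exponentially. Nilpotent matrices $N_2$ give growth like any positive integer power of time. The complete bi-orthogonal eigensystem used in Refs.~\cite{OSEW,Ovch25} therefore does not exist in general.

\section{Conclusion}
\label{sec:Conclusion}

For incompressible flows with additive noise on a torus of dimension at least three, the leading spectrum of the SEO is restricted only by reality, by supersymmetry, and by the decay of scalar densities. Isospectrality of complementary degrees follows from these restrictions when $D=3$ and fails in every higher dimension.

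The flows constructed here depend on $\Theta$ and involve many length scales, and we give no bounds on their amplitude or degree. The theorem thus does not address the limit $\Theta\to0$ for a fixed flow, nor the parameter values at which the ABC flow itself is a dynamo. We have also not treated other phase spaces.

\section{Appendix: Construction of the Flow}

We first solve the problem for a mean-field operator with a large diffusivity. We then produce that diffusivity and the mean-field term from small-scale flows. All steps are carried out for a ball of target matrices at once, so that a fixed-point argument can remove the accumulated error.

Let $\Lambda^k$ be the space of constant $k$-forms, let $\chi^j=dx^j\wedge$, and let $\iota_j$ be contraction with $e_j$. Then
\[
d=\sum\nolimits_j\chi^j\partial_j,\quad \iota_i\chi^j+\chi^j\iota_i=\delta_{ij},\quad \iota_jd+d\iota_j=\partial_j .
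\]
Repeated indices are not summed. We write $\|\cdot\|$ for the $L^2$ norm, $\Sob^s$ for Sobolev spaces, and $\langle\cdot\rangle$ for mean values. The parameter $\eps$ runs through reciprocals of positive integers.

\subsection{Good families}

A \emph{tensor} $M$ is a collection of real linear maps $M_k(x):\Lambda^k\to\Lambda^{k-1}$, $2\le k\le D$, smooth in $x$. For positive diffusivities $\theta=(\theta_1,\dots,\theta_D)$, set
\begin{equation}
L=A_\theta+dM,\qquad A_\theta=-\sum\nolimits_j\theta_j\partial_j^2 .
\end{equation}
This operator acts on all $k$-forms, but its spectrum will always mean its discrete spectrum on closed forms. It maps closed forms to exact ones, so a spectral projection whose contour encloses $0$ preserves cohomology classes. If all $\theta_j=\Theta$ and $M=\iota_F$, then $L=\hat H$ on closed forms.

Let $p^0=(N_k,C_k)_k$ be the data of Theorem~\ref{main}, and put $r_D=0$. Let $\mathcal P$ be the closed ball of radius $\rho$ about $p^0$ in the space of such tuples. Choose $\rho>0$ so small that all square blocks of points of $\mathcal P$ have spectrum in $\re\lambda<R$.

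A \emph{family} is a pair $(\theta,M)$ in which $M$ depends on $p\in\mathcal P$ continuously in the $C^\infty$ topology. We call it \emph{good} if the following hold for all $p$ and all $2\le k\le D$:
\begin{enumerate}
\item $L(p)$ has no eigenvalue with $\re\lambda=R$.
\item Its spectral subspace for $\re\lambda<R$ has a real basis, continuous in $p$, of $r_k$ exact forms and $b_k$ forms cohomologous to the $dx^I$.
\item The tuple $p'(p)$ of upper blocks of $L(p)$ in these bases satisfies $|p'(p)-p|<\rho$.
\end{enumerate}

Put $\|w\|_\lambda^2=\|\nabla w\|^2+(1+|\lambda|)\|w\|^2$, and let $\|\cdot\|_{\lambda,*}$ be the dual norm. For $\re\lambda\le R$, the real and imaginary parts of $((A_\theta-\lambda)w,w)$ give
\begin{equation}
\|w\|_\lambda\le C\big(\|(A_\theta-\lambda)w\|_{\lambda,*}+\|w\|\big).
\label{basic}
\end{equation}
The same argument works after adding to $A_\theta$ a skew-symmetric operator, with $C$ depending on its norm from $\Sob^1$ to $\Sob^{-1}$. We also have
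\begin{equation}
\|dMw\|_{\lambda,*}\le C\sup|M|\,\|w\| .
\label{lower}
\end{equation}

\begin{lemma}\label{stab}
Let $L^0$ and $L^\eps$ be the operators of families. Let $U_\eps(p,x)$ be uniformly bounded invertible matrices on $\Lambda^k$, smooth in $x$, such that $U_\eps(p_\eps)\to1$ weak-$*$ in $L^\infty$ for any choice of $p_\eps$. Assume the following in each degree.

(A) Uniformly for $\re\lambda\le R$, $p\in\mathcal P$ and small $\eps$,
\[
\|w\|_\lambda\le C\big(\|(L^\eps-\lambda)U_\eps w\|_{\lambda,*}+\|w\|\big).
\]

(B) Suppose that along a sequence $\eps\to0$ we have $p_\eps\to p$, $\lambda_\eps\to\lambda$ and $w_\eps\rightharpoonup w$ in $\Sob^1$, with $w$ closed, and that $(L^\eps(p_\eps)-\lambda_\eps)U_\eps w_\eps\to f$ in $\Sob^{-1}$. Then $(L^0(p)-\lambda)w=f$.

If the family of $L^0$ is good, then so is that of $L^\eps$ for small $\eps$.
\end{lemma}

\begin{proof}
By (A), the eigenvalues of $L^\eps$ with $\re\lambda\le R$ are uniformly bounded. The same holds for $L^0$ by Eqs.~\eqref{basic} and \eqref{lower}. Take $R_1>R$ exceeding these bounds, and let $\Gamma$ be the boundary of $\{\re\lambda\le R,\ |\lambda|\le R_1\}$. It avoids the spectrum of every $L^0(p)$.

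If $w_\eps\rightharpoonup w$ in $\Sob^1$, then $w_\eps\to w$ in $L^2$, and so $U_\eps w_\eps\rightharpoonup w$ in $L^2$. In particular, $w$ is closed if the $U_\eps w_\eps$ are.

We claim that for small $\eps$, uniformly in $p$ and $\lambda\in\Gamma$,
\begin{equation}
\|w\|_{\Sob^1}\le C\|(L^\eps-\lambda)U_\eps w\|_{\Sob^{-1}}
\label{apriori}
\end{equation}
whenever $U_\eps w$ is closed. Otherwise there is a sequence with $\eps\to0$ and $\|w_\eps\|_{\Sob^1}=1$ for which the norm on the right tends to zero. By (A), $\|w_\eps\|$ is bounded below. A weak limit is then nonzero, and by (B) it is an eigenform of some $L^0(p)$ with eigenvalue on $\Gamma$. This is impossible. Hence $\Gamma$ also avoids the spectrum of $L^\eps$.

Next, $(L^\eps-\lambda)^{-1}-(L^0-\lambda)^{-1}$ tends to zero in operator norm on closed forms in $\Sob^{-1/2}$, uniformly in $p$ and $\lambda\in\Gamma$. To see this, take any sequences $p_\eps$, $\lambda_\eps$ and closed $f_\eps$ bounded in $\Sob^{-1/2}$. Along a subsequence, $p_\eps\to p$, $\lambda_\eps\to\lambda$ and $f_\eps\to f$ in $\Sob^{-1}$. By Eq.~\eqref{apriori} and (B), both resolvents applied to $f_\eps$ converge to $(L^0(p)-\lambda)^{-1}f$ weakly in $L^2$, hence strongly in $\Sob^{-1/2}$.

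Integrating over $\Gamma$, the spectral projections $\Pi^\eps$ and the operators $L^\eps\Pi^\eps$ converge in norm, uniformly in $p$. For small $\eps$, the projection $\Pi^\eps$ therefore carries the basis for $L^0$ to a basis for $L^\eps$. The new basis is real, is continuous in $p$, and has the same cohomology classes. The matrices converge uniformly, and $\sup_p|p'(p)-p|<\rho$ for $L^0$ by compactness.
\end{proof}

\subsection{Many marginal modes}

For a real function $V$ on the circle and an integer $n\ne0$, let $\nu_n(V)$ be the lowest eigenvalue of
\[
h_n=-\partial_x^2+n^2-nV(x).
\]
It is simple, with an eigenfunction $\varphi_n>0$ normalized by $\langle\varphi_n^2\rangle=1$. Call a set $S$ of positive integers \emph{nonresonant} if, for elements of $S$, the sum $n+m$ never lies in $S$ and determines the unordered pair $\{n,m\}$.

\begin{lemma}\label{marg}
For every $r\ge1$ there are a smooth $V$ and a nonresonant set $S$ of size $r$ such that $\nu_n(V)=0$ for $n\in S$ and $\nu_n(V)>0$ for all other $n\ne0$. The functions $\varphi_n^2$, $n\in S$, are linearly independent.
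\end{lemma}

\begin{proof}
Let $\mathcal V$ consist of the smooth $V$ that equal $1/2$ on some interval and have $\nu_n(V)\ge0$ for all $n\ne0$. It contains $V\equiv1/2$. The set $S(V)=\{n:\nu_n(V)=0\}$ is finite, since $\nu_n\ge n^2-|n|\sup|V|$.

Where $V=1/2$, the function $\varphi_n$ is a nonzero combination of $e^{\pm\kappa_nx}$, with $\kappa_n=(n^2-n/2)^{1/2}$. These numbers are positive and distinct. Hence the $\varphi_n^2$ are linearly independent on every subinterval.

Fix $V\in\mathcal V$ and three disjoint intervals on which $V=1/2$. Choose smooth $v_n$ supported in the first, with $\langle v_n\varphi_m^2\rangle=\delta_{nm}$ for $n,m\in S(V)$. The map
\begin{equation}
s\mapsto\big(\nu_m(V+\textstyle\sum_ns_nv_n)\big)_{m\in S(V)}
\label{submersion}
\end{equation}
has the invertible derivative $\operatorname{diag}(-m)$ at $s=0$. Potentials in $\Sob^{-1}$ define bounded forms on $\Sob^1$, so each $\nu_m$ depends smoothly on the potential in $\Sob^{-1}$ near $V$ \cite{Kato}. The implicit function theorem gives a continuous $s(Y)$, defined for small $Y\in\Sob^{-1}$, such that $s(0)=0$ and
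\[
\nu_m\big(V+Y+\textstyle\sum_ns_n(Y)v_n\big)=0,\qquad m\in S(V).
\]

Choose real $\psi,w\in C_c^\infty(\mathbb R)$ with $\int w'\psi^2>\int(\psi'^2+\psi^2)$. For $x_0$ inside the second interval and a large integer $q$, put $Y_q(x)=q\,w'(q(x-x_0))$. Then $\|Y_q\|_{\Sob^{-1}}=O(q^{-1/2})$, so we can define
\[
V_t=V+tY_q+\textstyle\sum_ns_n(tY_q)v_n,\qquad0\le t\le1 .
\]
The test function $\psi(q(x-x_0))$ shows that $\nu_q(V_1)<0$. Along this path, the $\nu_m$ with $m\in S(V)$ stay zero, and only finitely many other $\nu_n$ can vanish. At the first $t$ where one does, $V_t\in\mathcal V$ and $S(V_t)\supsetneq S(V)$. Thus $S(V)$ can be made arbitrarily large.

A sufficiently large $S(V)$ contains $r$ integers of one sign whose absolute values form a nonresonant set. Indeed, in a greedy choice, the number of excluded values is bounded in terms of $r$. Use the local diffeomorphism \eqref{submersion} to keep these $r$ eigenvalues zero and make the others positive. The potential still equals $1/2$ on the third interval, so the squares remain independent. If the chosen integers are negative, replace $V$ by $-V$.
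\end{proof}

\subsection{A good family with large diffusivity}

\begin{lemma}\label{start}
For all large $\tau$ there is a good family with $\theta_1=\dots=\theta_D=\tau$ and $M_D=0$.
\end{lemma}

\begin{proof}
The degrees can be treated separately. If $r_k=0$, take $M_k=0$ and $\tau>R$. Now fix $2\le k\le D-1$ with $r=r_k\ge1$, and let $N,C$ denote the blocks of $p$ in this degree. Take $V$ and $S$ from Lemma~\ref{marg}, and index the rows of $N,C$ and the columns of $N$ by $S$.

Write $x=x^1$ and $z=x^D$, and call a form \emph{horizontal} if it does not involve $dz$. If $W$ acts on horizontal $(k-1)$-forms, then
\begin{equation}
\iota_D\,d(W\iota_DB)=\partial_z(Wu),\qquad u=\iota_DB .
\label{reduce}
\end{equation}
Since $1\le k-1\le D-2$, there are at least two horizontal monomials of degree $k-1$. Identify the real span of two of them with $\mathbb C$. Let $W_0$ be multiplication by $iV(x)$ on this plane and zero on the other monomials. Put
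\[
L_0=-\Delta+d\,W_0\iota_D,\qquad u_n=\varphi_n(x)e^{inz}\quad(n\in S).
\]

\emph{The kernel of $L_0$.} The operator commutes with translations in $z$. On closed forms with zero $z$-average, the map $B\mapsto u=\iota_DB$ has the inverse $u\mapsto d\,\partial_z^{-1}u$. By Eq.~\eqref{reduce}, it turns $L_0$ into the self-adjoint operator $-\Delta+\partial_zW_0$. On the $\mathbb C$-component with frequency $n$ in $z$, this operator is $h_n-\sum_{1<j<D}\partial_j^2$. On the other components it is $-\Delta$. It is therefore nonnegative, and its kernel corresponds to the exact forms
\[
B^\xi=d\,\partial_z^{-1}\sum\nolimits_{n\in S}\xi_nu_n,\qquad\xi\in\mathbb C^r\simeq\mathbb R^{2r}.
\]

On $z$-independent forms, $d\,W_0\iota_D$ annihilates horizontal forms and has horizontal range. There $L_0$ is triangular with $-\Delta$ on the diagonal, so its spectrum on exact forms lies in $[1,\infty)$. Each class $[dx^I]$ contains the stationary form
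\[
\omega_I=dx^I-(-\Delta)^{-1}d(W_0\iota_Ddx^I).
\]
The correction is horizontal and vanishes when $dx^I$ is horizontal. Hence the $\omega_I$ form a basis of $\Lambda^k$ at every point.

Thus $0$ is a semisimple eigenvalue of $L_0$, and the rest of the spectrum lies in $[c,\infty)$ for some $c>0$. The spectral projection at $0$ is
\[
\Pi_0B=B^\xi+\sum\nolimits_I\gamma_I\omega_I,\qquad \xi_n=\langle\bar u_n(\iota_DB)_{\mathbb C}\rangle,
\]
where $\gamma$ is the cohomology class of $B$ and the subscript selects the $\mathbb C$-component.

\emph{The perturbation.} Fix $T>0$ such that $N+T$ has spectrum in $\re\lambda>R$ for all $p$. We construct $M'=W_1\iota_D+M''$, continuous in $p$, such that $\Pi_0\,dM'\,\Pi_0$ is the map
\begin{equation}
(\xi,\gamma)\mapsto\big(N\xi+\tfrac T2(\xi-\bar\xi)+C\gamma,\ 0\big).
\label{effective}
\end{equation}

Let $W_1u=\alpha u+\beta\bar u$ on the $\mathbb C$-component, and let $W_1$ vanish on the others. Here
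\begin{align*}
\alpha&=\alpha_0(x)+\sum_{n\ne m}\frac{N_{nm}\,e^{i(n-m)z}}{in\langle\varphi_n\varphi_m\rangle},\\
\beta&=-\sum_n\frac{T}{2in}\,e^{2inz},
\end{align*}
with sums over $S$. The denominators are nonzero because $\varphi_n>0$. By the independence of the squares, we can choose $\alpha_0$, continuously in $p$, with $in\langle\alpha_0\varphi_n^2\rangle=N_{nn}+T/2$. Nonresonance gives
\begin{align*}
\langle\bar u_n\partial_z(\alpha u_m)\rangle&=N_{nm}+\tfrac T2\delta_{nm},\\
\langle\bar u_n\partial_z(\beta\bar u_m)\rangle&=-\tfrac T2\delta_{nm}.
\end{align*}
This produces the $\xi$-terms of Eq.~\eqref{effective}. The term $W_1\iota_D$ contributes nothing on $\omega_I$, since no frequency $n-m$ or $2n$ lies in $S$.

Define $M''$ pointwise by
\[
M''\omega_I=\sum\nolimits_nC_{nI}\,\partial_z^{-1}u_n .
\]
This produces the term $C\gamma$. The entries of $M''$ have only the $z$-frequencies $\pm n$ with $n\in S$. Hence $dM''B^\xi$ has only the frequencies $\pm n\pm m$, none of which lies in $S$, and its projection vanishes. This proves Eq.~\eqref{effective}. In the variables $(\re\xi,\gamma)$ and $\operatorname{Im}\xi$, that map is the direct sum of the matrix \eqref{block} and $N+T$.

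\emph{The limit $\tau\to\infty$.} Take $M_k=\tau W_0\iota_D+M'$, so that $L/\tau=L_0+\tau^{-1}dM'$. By Eqs.~\eqref{basic} and \eqref{lower}, the eigenvalues of $L/\tau$ with real part at most $c$ stay in a fixed disc. The operator $dM'$ is $L_0$-bounded, so regular perturbation theory applies uniformly in $p$ \cite{Kato}. Exactly $2r+b_k$ eigenvalues tend to zero, with total projection $\Pi_\tau=\Pi_0+O(\tau^{-1})$. All the others have real part at least $c/2$ for large $\tau$.

Since $\Pi_0L_0=0$, we have $\Pi_0L\Pi_\tau=\Pi_0\,dM'\,\Pi_\tau$. On the range of $\Pi_\tau$, the matrix of $L$ is therefore that of Eq.~\eqref{effective} up to $O(\tau^{-1})$. The other eigenvalues of $L$ have real part at least $c\tau/2>R$. Now apply the spectral projection of $L$ for $\re\lambda<R$ to the $\omega_I$ and to the $B^\xi$ with $\xi$ a standard basis vector of $\mathbb R^r$. This gives the required basis, and $p'(p)\to p$ uniformly.
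\end{proof}

\subsection{Lowering the diffusivity}

\begin{lemma}\label{shear}
Let $(\theta^0,M)$ be good, with $\theta^0_l>\Theta$, and let $\theta$ be $\theta^0$ with its $l$-th entry replaced by $\Theta$. Choose $j\ne l$, and put
\[
E=\chi^j\iota_l,\quad g=a\sin(x^j/\eps),\quad\theta_ja^2/2=\theta_l^0-\Theta .
\]
Then for small $\eps$ the family $(\theta,M^\eps)$ is good, where
\[
M^\eps=M-gME+\theta_jg'\iota_l .
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{stab} with $U_\eps=1+gE$. Since $\iota_lE=0$ and $E^2=0$, this matrix is invertible and $M^\eps U_\eps=M+\theta_jg'\iota_l$. With $y=\iota_lw$, the equation $(L^\eps-\lambda)U_\eps w=f$ reads
\begin{equation}
(A_\theta+dM-\lambda)w+Jy-\lambda g\chi^jy=f,
\label{weq}
\end{equation}
where $Jy=A_\theta(g\chi^jy)+\theta_jd(g'y)$.

The two terms containing $\partial_j(g'\chi^jy)$ cancel, leaving
\[
Jy=-\sum_i\theta_i\partial_i(g\chi^j\partial_iy)+\theta_j\sum_{i\ne j}\chi^ig'\partial_iy .
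\]
For $i\ne j$,
\begin{equation}
g'\partial_iy=\partial_j(g\partial_iy)-\partial_i(g\partial_jy).
\label{null}
\end{equation}
Hence $J:\Sob^1\to\Sob^{-1}$ is bounded uniformly in $\eps$. Applying $\iota_l$ to Eq.~\eqref{weq} and using $\iota_ly=0$ gives
\begin{equation}
(A_\theta+\theta_jg'\partial_l-\lambda)y=\iota_l(f-dMw).
\label{yeq}
\end{equation}
The operator $g'\partial_l$ is skew-symmetric, and it is uniformly bounded from $\Sob^1$ to $\Sob^{-1}$ by Eq.~\eqref{null}. The estimates \eqref{basic} and \eqref{lower} thus give
\[
\|y\|_\lambda\le C(\|f\|_{\lambda,*}+\|w\|).
\]
Since $\|Jy-\lambda g\chi^jy\|_{\lambda,*}\le C\|y\|_\lambda$, the same estimates applied to Eq.~\eqref{weq} prove (A).

For (B), let $\tilde g=-a\eps\cos(x^j/\eps)$, so that $\tilde g'=g$. Test Eq.~\eqref{yeq} against $\tilde g\phi$ with $\phi$ smooth. This test function tends to zero uniformly and weakly in $\Sob^1$. Since $f_\eps$ converges strongly in $\Sob^{-1}$ and $dMw_\eps$ is bounded in $L^2$, we obtain
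\[
\int g\,\partial_jy_\eps\,\phi-\int g'\tilde g\,y_\eps\,\partial_l\phi\to0 .
\]
Here $g'\tilde g=-a^2\cos^2(x^j/\eps)\to-a^2/2$ weak-$*$, and $y_\eps\to y$ in $L^2$. Hence $g\partial_jy_\eps\to(a^2/2)\partial_ly$ as distributions. Also $gy_\eps\rightharpoonup0$, so
\[
g'y_\eps=\partial_j(gy_\eps)-g\partial_jy_\eps\to-(a^2/2)\partial_ly .
\]
Because $w$ is closed, $dy=\partial_lw$. Therefore $Jy_\eps\to-(\theta_ja^2/2)\partial_l^2w$, and the limit of Eq.~\eqref{weq} is $(A_{\theta^0}+dM-\lambda)w=f$.
\end{proof}

\subsection{Replacing tensors by flows}

From now on all $\theta_j=\Theta$, and we omit $\theta$ from the notation for families.

\begin{lemma}\label{alpha}
Let $M,P,Q$ be families, fix $j$, and put $t=x^j/\eps$. Let $M^\eps$ be families with
\[
M^\eps=M+\eps^{-1/2}(P\cos t+Q\sin t)+o(1)
\]
uniformly in $p$ and $x$. If
\[
M+\frac1{2\Theta}(Q\chi^jP-P\chi^jQ)
\]
is good, then $M^\eps$ is good for small $\eps$.
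\end{lemma}

\begin{proof}
Put $\Phi=P\cos t+Q\sin t$ and $\tilde\Phi=P\sin t-Q\cos t$, and take $U_\eps=1+\eps^{1/2}\Theta^{-1}\chi^j\tilde\Phi$. Uniformly in $p$ and $x$,
\begin{align*}
\Theta\,\partial_iU_\eps&=\delta_{ij}\,\eps^{-1/2}\chi^j\Phi+o(1),\\
M^\eps U_\eps&=M+\eps^{-1/2}\Phi+\Theta^{-1}\Phi\chi^j\tilde\Phi+o(1).
\end{align*}
Insert these into
\[
L^\eps U_\eps w=\sum\nolimits_i\partial_i\big(-\Theta\,\partial_i(U_\eps w)+\chi^iM^\eps U_\eps w\big).
\]
The singular terms with $i=j$ cancel. For $i\ne j$, we have $\eps^{-1/2}\chi^i\Phi=\partial_j\sigma+o(1)$ with $\sigma=\eps^{1/2}\chi^i\tilde\Phi$, and
\[
\partial_i\big((\partial_j\sigma)w\big)=\partial_j\big((\partial_i\sigma)w+\sigma\partial_iw\big)-\partial_i(\sigma\partial_jw).
\]
Both $\sigma$ and $\partial_i\sigma$ are $O(\eps^{1/2})$. Therefore
\[
L^\eps U_\eps=-\Theta\Delta+d\,(M+\Theta^{-1}\Phi\chi^j\tilde\Phi)+o(1)
\]
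in operator norm from $\Sob^1$ to $\Sob^{-1}$. Moreover, $\|\lambda(U_\eps-1)w\|_{\lambda,*}=o(1)\|w\|_\lambda$. Condition (A) now follows from Eqs.~\eqref{basic} and \eqref{lower}. Condition (B) holds because $\Phi\chi^j\tilde\Phi$ is bounded and tends weak-$*$ to $(Q\chi^jP-P\chi^jQ)/2$.
\end{proof}

Call a family $K$ \emph{removable} if, for every family $M$ such that $M+K$ is good, there is a family of divergence-free fields $F$ such that $M+\iota_F$ is good. Each $\iota_F$ with $\operatorname{div}F=0$ is removable. A sum of removable families is removable, since its terms can be replaced one at a time.

\begin{lemma}\label{remove}
Every family $K$ with $K_D=0$ is removable.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the vector space of constant tensors $P$ such that $fP$ is removable for every real scalar family $f(p,x)$. We use Lemma~\ref{alpha} in two ways.

First, let $i,j,l$ be distinct and put $\psi=2\Theta\eps^{1/2}f\sin t$. The field
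\[
F=(\partial_j\psi)e_i-(\partial_i\psi)e_j+\eps^{-1/2}(\sin t)e_l
\]
is divergence-free, and
\[
\iota_F=\eps^{-1/2}(2\Theta f\iota_i\cos t+\iota_l\sin t)+o(1).
\]
Since $\iota_l\chi^j\iota_i-\iota_i\chi^j\iota_l=2\chi^j\iota_i\iota_l$, Lemma~\ref{alpha} gives
\begin{equation}
\chi^j\iota_i\iota_l\in\mathfrak g .
\label{seed}
\end{equation}

Second, let $P\in\mathfrak g$, and let either $Q\in\mathfrak g$ or $Q=\iota_l$ with $l\ne j$. Then $\eps^{-1/2}(2\Theta fP\cos t+Q\sin t)$ is removable for each $\eps$. Lemma~\ref{alpha} gives
\begin{equation}
Q\chi^jP-P\chi^jQ\in\mathfrak g .
\label{bracket}
\end{equation}

Fix an index $c$, and now call indices and forms horizontal if they do not involve $c$. Let $\mathfrak w$ be the space of degree-preserving operators $W$ on constant horizontal forms such that $W\iota_c\in\mathfrak g$. By Eq.~\eqref{seed}, it contains $E_{jl}=\chi^j\iota_l$ for all distinct horizontal $j,l$. For $W\in\mathfrak w$, direct computation gives
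\begin{align*}
E_{jl}\iota_c\chi^cW\iota_c-W\iota_c\chi^cE_{jl}\iota_c&=(E_{jl}W-WE_{jl})\iota_c,\\
\iota_l\chi^jW\iota_c-W\iota_c\chi^j\iota_l&=-(E_{jl}W+WE_{jl})\iota_c .
\end{align*}
Both left sides lie in $\mathfrak g$ by Eq.~\eqref{bracket}. Hence $E_{jl}W\in\mathfrak w$, and $\mathfrak w$ contains every nonempty product of the $E_{jl}$.

The product $E_{jl}E_{lj}$ projects onto the monomials that contain $dx^j$ but not $dx^l$. Let $I$ be a nonempty proper subset of the horizontal indices. The product of these projections over all $j\in I$ and all horizontal $l\notin I$ projects onto $dx^I$. Further factors $E_{jl}$ move $dx^I$, up to sign, to any horizontal monomial of the same degree. So $\mathfrak w$ contains all matrix units in the degrees $1,\dots,D-2$.

Finally, consider the matrix unit taking $dx^I$ to $dx^{I'}$, with $|I|=k$, $|I'|=k-1$ and $2\le k\le D-1$. Choose $c\in I\setminus I'$. This unit equals $\pm W\iota_c$ for a horizontal matrix unit $W$ of degree $k-1$, so it lies in $\mathfrak g$. Every $K$ with $K_D=0$ is a finite sum of such units multiplied by scalar families.
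\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Start with the good family of Lemma~\ref{start}, with $\tau>\Theta$. Apply Lemma~\ref{shear} for $l=1,\dots,D$ in turn. Each step adds the divergence-free shear flow $\theta_jg'(x^j)e_l$ and the tensor $-gME$. The latter vanishes in degree $D$, because $E$ annihilates top forms. We obtain a good family $\iota_F+K$ with all diffusivities equal to $\Theta$, $\operatorname{div}F=0$ and $K_D=0$.

By Lemma~\ref{remove}, there is then a good family of the form $\iota_{F(p)}$ with $\operatorname{div}F(p)=0$. The Fej\'er means of $F(p)$ are divergence-free trigonometric polynomials, and they converge uniformly in $p$ and $x$. By Lemma~\ref{alpha} with $P=Q=0$, we may replace $F(p)$ by a Fej\'er mean of high order.

The continuous map $p\mapsto p^0+p-p'(p)$ sends $\mathcal P$ into itself. By Brouwer's theorem it has a fixed point $p^*$, and there $p'(p^*)=p^0$. The flow $F(p^*)$ therefore satisfies (a). Since $r_D=0$, we have $\mu_D(\lambda)=0$ for $\re\lambda\le R$. Multiplication by the volume form gives $\mu_1=\mu_D$, which proves (b). \hfill$\square$

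\end{document}
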